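\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Boundedly many values suffice for the\\
symmetry groups of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{symmetry group} of a function on $\{0,1\}^n$ consists of the
permutations of the variables which preserve it. A permutation group is
\emph{$r$-representable} if it is the symmetry group of a function with at
most $r$ values. Kisielewicz showed in 1998 that the Klein four-group is
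$3$-representable but not $2$-representable. This left the problem of
whether new groups continue to appear as $r$ grows.

We prove that they do not: there is an absolute constant $K$ such that every
representable group, of any degree, is $K$-representable. We also give
infinitely many transitive groups which need exactly three values.
\end{abstract}

\section{Introduction}

Our aim is to establish the following result.

\begin{theorem}\label{main}
There is an absolute constant $K$ such that, if $G\le S_n$ is the symmetry
group of a function on $\{0,1\}^n$ with any number of values, then $G$ is the
symmetry group of a function on $\{0,1\}^n$ with at most $K$ values.

One cannot take $K=2$, even after excluding finitely many groups: for every
$t\ge1$, some transitive group of degree $4t$ is the symmetry group of a
function with three values, but of no function with two.
\end{theorem}

The background and terminology are in Sections~2 and~3. In Section~4, a count
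of fixed points deals with all subsets except those whose size is very close
to $n/2$. These are treated in Section~5, and the examples come last.

Nothing is assumed about the transitivity or the structure of $G$. The
constant given by the proof is very large, and we do not determine the least
possible value of $K$.

\section{Primitive groups and their subsets}

All groups and sets are finite, and logarithms are to base $2$. Let
$G\le\Sym(\Omega)$, where $|\Omega|=n$. We write $G_X$ for the setwise
stabiliser of $X\subseteq\Omega$, and $X^G$ for the orbit of $X$. A
\emph{block system} for a transitive group will always mean an invariant
partition into parts of size $b$ with $1<b<n$; the group is \emph{primitive}
if it has none.

Cameron, Neumann and Saxl~\cite{cns} proved that all but finitely many
primitive groups not containing $A_n$ have a subset with trivial stabiliser,
and Seress~\cite{seress} listed the exceptions. Cameron and Spiga~\cite{cs}
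obtained the corresponding theorem for switching classes of graphs. Their
method is to identify the class with a binary vector space, count the vectors
fixed by each permutation, and add up these numbers. The sum is controlled by
the bounds of Mar\'oti, which we use in the following
form~\cite[Corollary~1.1]{maroti}.

\begin{theorem}\label{maroti}
A primitive group of degree $n$ which does not contain $A_n$ has order less
than $50n^{\sqrt n}$.
\end{theorem}

We take two ideas from~\cite{cs}. The first is the count of fixed vectors,
which we apply to the binary space of all $G$-invariant families of subsets.
The second is that a subset, its complement, and the partition which they form
all have the same stabiliser, provided that the two parts differ in size.
Applied within the blocks of an imprimitive group, this lets us replace each
block by a single point without changing any stabiliser. It is the reason why
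our bound does not grow with the degree.

The Classification of Finite Simple Groups enters through
Theorem~\ref{maroti}, and through the fact that every finite simple group is
generated by two elements~\cite{ag}.

\section{Boolean functions}

We identify $\{0,1\}^n$ with the power set $2^\Omega$. The \emph{symmetry
group} of a function $\phi$ on $2^\Omega$ is
\[\{g\in\Sym(\Omega)\mid \phi(X^g)=\phi(X)\textrm{ for all }X\subseteq\Omega\}.\]
Let $\mathrm{BGR}(r)$ be the class of symmetry groups of functions with at
most $r$ values. Thus $\mathrm{BGR}(2)$ consists of the automorphism groups
$\Aut(\cR)$ of hypergraphs $\cR\subseteq2^\Omega$, also called \emph{relation
groups}. The union of the chain
\begin{equation}\label{chain}
\mathrm{BGR}(2)\subseteq\mathrm{BGR}(3)\subseteq\mathrm{BGR}(4)\subseteq\cdots
\end{equation}
is the class of \emph{orbit closed} groups: those $G$ which contain every
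permutation fixing all the orbits of $G$ on $2^\Omega$.

Clote and Kranakis~\cite{ck} studied these classes in connection with parallel
complexity, and asserted that they all coincide. Kisielewicz~\cite{kis} found
a counterexample.

\paragraph{Example}
The regular four-group is transitive on $k$-sets for $k\ne2$. It has three
orbits on $2$-sets, which $S_4$ permutes in all possible ways. Three values
therefore determine the group. A function with two values takes the same value
on two of these orbits, and so admits a dihedral group of order $8$.

\medskip

Two questions arise from this example; see~\cite{kis,gk14,hmpw}. Is the
four-group an isolated exception? And does the chain~(\ref{chain}) become
stationary? Theorem~\ref{main} answers both.

The positive results known to us concern particular kinds of group.
Kisielewicz~\cite{kis} and Grech and Kisielewicz~\cite{gk14,gk23} treat various
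sums and products, and simple groups. Dalla Volta and Siemons~\cite{dvs},
building on~\cite{seress}, show that primitive groups of degree at least $11$
other than $A_n$ are relation groups, as are many imprimitive groups. Babai
and Cameron~\cite{bc} show that for most primitive groups the hypergraph can
be taken to be edge-transitive. We know of no earlier bound, independent of
the degree, which holds for all orbit closed groups.

On the negative side, our recollection is that further exceptions, built from
the four-group by wreath products, were proposed in~\cite{dvs} and disputed
in~\cite{gk23}. The groups in Section~6 are constructed differently. This
account of earlier work on the problem is from memory, and none of our proofs
depends on it.

\section{Counting invariant families}

Let $V$ be the real vector space with orthonormal basis $2^\Omega$, and $V_k$
the span of the $k$-sets. The dimension of the fixed space $V^G$ is the number
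of orbits of $G$ on $2^\Omega$. By a theorem of Gottlieb~\cite{gottlieb} and
Kantor~\cite{kantor}, if $i\le j\le n-i$, then the linear map $V_i\to V_j$
taking a set to the sum of the $j$-sets containing it is injective. The next
lemma is a standard consequence, going back to Livingstone and
Wagner~\cite{lw} and Siemons~\cite{siemons}.

\begin{lemma}\label{levels}
Let $i\le j\le n-i$, and let $X$ and $X'$ be $i$-sets in different orbits of
$G$. Then there is an orbit $\cQ$ of $G$ on $j$-sets such that $X$ and $X'$ lie
in different numbers of members of $\cQ$. In particular, if $G\le H$ and the
two groups have the same orbits on $j$-sets, then they have the same orbits on
$i$-sets.
\end{lemma}

\begin{proof}
Subtract the average of the orbit of $X'$ from the average of the orbit of
$X$. The image of this vector in $V_j$ is non-zero and $G$-invariant, so its
coefficients have non-zero sum over some orbit $\cQ$. That sum is the
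difference of the two numbers in the statement. If $\cQ$ is $H$-invariant,
then no element of $H$ maps $X$ to $X'$.
\end{proof}

\begin{prop}\label{count}
For any $G\le\Sym(\Omega)$ there are $G$-invariant families
$\cR_1,\cR_2\subseteq2^\Omega$ such that $\Aut(\cR_1)\cap\Aut(\cR_2)$ has the
same orbits as $G$ on $k$-sets whenever $n-2k>8\log n$.
\end{prop}

\begin{proof}
For $g\in\Sym(\Omega)$, put $\delta(g)=\dim V^G-\dim V^{\langle G,g\rangle}$.
The proportion of $G$-invariant families which are fixed by $g$ is
$2^{-\delta(g)}$. The sum of these proportions over all $g$ with
$\delta(g)>\log n!$ is less than $1$. So there is a $G$-invariant family
$\cR_1$ such that $\delta(g)\le\log n!$ for every $g$ in $H=\Aut(\cR_1)$.

Since $H$ is generated by at most $\log n!$ elements, the codimension of $V^H$
in $V^G$ is at most $(\log n!)^2\le n^4$. Hence at most $2n^4$ orbits of $G$
fail to be orbits of $H$, and there are fewer than $2n^8$ unordered pairs of
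distinct $G$-orbits lying in a common $H$-orbit.

Take such a pair, represented by $k$-sets $X$ and $X'$ with $n-2k>8\log n$.
Form $\cR_2$ by including each $G$-orbit independently with probability $1/2$.
If $k\le j\le n-k$, then the probability that $X$ and $X'$ lie in equally many
$j$-sets of $\cR_2$ is at most $1/2$, as we see by conditioning on all the
choices except that for the orbit $\cQ$ of Lemma~\ref{levels}. These events are
independent for different $j$. So the probability that some automorphism of
$\cR_2$ maps $X$ to $X'$ is at most $2^{-(n-2k+1)}<1/(2n^8)$. Summing over the
pairs, we find a family $\cR_2$ which separates all of them.
\end{proof}

\section{Bounding the number of values}

Near the middle of the power set there are too few choices of $j$ for this
argument. Instead we show that few orbits remain to be separated.

\begin{theorem}\label{split}
There is an absolute constant $K_0$ with the following property. Let
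$G\le H\le\Sym(\Omega)$, and let $k\ge1$ satisfy $0\le n-2k\le8\log n$. If $G$
and $H$ have the same orbits on $(k-1)$-sets, then each orbit of $H$ on
$k$-sets contains at most $K_0$ orbits of $G$.
\end{theorem}

Two lemmas are needed first. Let $D$ be the linear map taking a set $Z$ to
$\sum_{u\in Z}(Z\setminus\{u\})$, and let $D^*$ be its adjoint. The operator
$D+D^*$ is the one used by Stanley~\cite{stanley} for switching
reconstruction, and the following lemma is an uncertainty principle of the
kind in~\cite{ds}.

\begin{lemma}\label{uncertain}
Let $w$ be a real linear combination of at most $2^{b/2}/3$ subsets of size
$\lfloor b/2\rfloor$ of a $b$-set. Then $\|Dw\|^2\ge\|w\|^2/2$.
\end{lemma}

\begin{proof}
Suppose that $\|w\|=1$ and $\|Dw\|^2<1/2$, and put $A=D+D^*$. On $c$-sets,
$DD^*-D^*D$ is multiplication by $b-2c$. Hence
\[\|Aw\|^2=\|Dw\|^2+\|D^*w\|^2\le2\|Dw\|^2+1<2.\]
As $A$ is symmetric and $\cos x\ge1-x^2/2$, we obtain
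\[\langle w,\cos(\pi A/4)w\rangle\ge1-\pi^2/16>1/3.\]
On the other hand, $A$ is the adjacency matrix of the $b$-cube, so
$\exp(\mathrm{i}\pi A/4)$ is the $b$th tensor power of
$\frac1{\sqrt2}\left(\begin{smallmatrix}1&\mathrm{i}\\ \mathrm{i}&1\end{smallmatrix}\right)$.
The entries of its real part $\cos(\pi A/4)$ have modulus at most $2^{-b/2}$.
By the Cauchy--Schwarz inequality, the displayed inner product is at most
$1/3$, a contradiction.
\end{proof}

\begin{lemma}\label{small}
The following hold for all sufficiently large $b$ and all $L\le S_b$.
\begin{enumerate}\itemsep0pt
\item If $L$ is transitive on $2$-sets and on $\lfloor b/3\rfloor$-sets, then
$L\ge A_b$.
\item If $L$ has a transitive normal subgroup $M$ which is a direct power of a
simple group, then $M=A_b$ or $|L|<2^{b/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $L$ is primitive of order at least $2^{\lfloor b/3\rfloor}$, so
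Theorem~\ref{maroti} applies.

In (b), the centraliser of $M$ is semiregular, and so $|L|\le b\,|\Aut(M)|$. If
$M$ is abelian, then $|M|=b$ and $|L|\le b^{1+\log b}$. Suppose that
$M\cong T^a$ with $T$ non-abelian simple, and let $m$ be the least degree of a
non-trivial action of $T$. Choose a minimal set of factors $T_1,\ldots,T_j$
whose product is transitive. Each $T_i$ acts non-trivially on the set of
orbits of $T_1\cdots T_{i-1}$, so $m^j\le b$. The product of the other factors
is semiregular. Thus $|M|\le b|T|^j$ and $a\le2\log b$.

If $j\ge2$, then $|T|^j\le m^{mj}\le b^{\sqrt b}$. If $j=1$, then
Theorem~\ref{maroti}, applied to the action of degree $m$, gives
$|T|<50b^{\sqrt b}$ or $T\cong A_m$. For $m\ge9$, a non-trivial transitive
action of $A_m$ has degree $m$ or at least $\binom m2$; see
\cite[Theorem~5.2A]{dm}. So in the alternating case either $M=A_b$ or
$m\le2\sqrt b$. It follows that $\log|M|=O(\sqrt b\log b)$ unless $M=A_b$.
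Since $M$ is generated by $2a$ elements, $|\Aut(M)|\le|M|^{2a}$, and then
$\log|L|=O(\sqrt b\log^2b)$.
\end{proof}

Fix $b_0\ge10$ such that, for every $b>b_0$, Lemma~\ref{small} holds and there
is a prime $p$ with $b-\lfloor b/3\rfloor<p\le b$. The Prime Number Theorem
allows this.

\begin{proof}[Proof of Theorem~\ref{split}]
Let $K_0\ge2b_0$ be a large constant, and take a counterexample with $n$ least.
Let $X$ be a $k$-set such that $X^H$ contains more than $K_0$ orbits of $G$.
Then $2^n>K_0$, so by the choice of $K_0$ we may assume that $n$ exceeds any
given absolute constant. Put $d=n-2k$.

Let $\Delta$ be the set of cosets of $G$ in $H$. For any $Y\subseteq\Omega$,
the number of $G$-orbits in $Y^H$ equals the number of $H_Y$-orbits on
$\Delta$, since both count double cosets. So Lemma~\ref{levels} shows that
\begin{equation}\label{trans}
H_Y\textrm{ is transitive on }\Delta\textrm{ whenever }|Y|<k.
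\end{equation}
In particular, no set smaller than $X$ has the same stabiliser in $H$ as $X$.

By a \emph{reduction} we mean an action of a subgroup $L\le H$ on a set
$\Omega'$ of size $n'<n$, together with a subset $X'\subseteq\Omega'$ of size
$k'\ge1$, such that
\begin{itemize}\itemsep0pt
\item $0\le n'-2k'\le8\log n'$ and $L_{X'}\le H_X$;
\item for each $(k'-1)$-subset $Y'$ of $\Omega'$, there is $Y\subseteq\Omega$
with $|Y|<k$ and $H_Y\le L_{Y'}$.
\end{itemize}
\emph{No reduction exists.} For by~(\ref{trans}) each $L_{Y'}$, and hence $L$,
would be transitive on $\Delta$, while $L_{X'}$ would have more than $K_0$
orbits. The groups induced on $\Omega'$ by $G\cap L$ and $L$ would then form a
smaller counterexample.

\paragraph{Step 1:} $H$ is transitive.

Suppose not. Let the orbits $\Omega_i$ have sizes $n_i$, and put
$d_i=n_i-2|X\cap\Omega_i|$. Complementing $X$ within $\Omega_i$ preserves its
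stabiliser, so $d_i\ge0$. The orbits disjoint from $X$ therefore have total
size $z\le d$, and the others have size at least $2$. Summing over the latter,
and using that $n$ is large, we get
\[\sum d_i=d-z\le8\log n-z\le8\log(n-z)\le\sum8\log n_i.\]
So some orbit meeting $X$ has $d_i\le8\log n_i$. The action of
$H_{X\setminus\Omega_i}$ on $\Omega_i$, with $X'=X\cap\Omega_i$, is a
reduction.

\medskip

Now let $\cB$ be any block system for $H$, with $t$ blocks of size $b$. The
\emph{imbalance} of a block $B$ is $b-2|X\cap B|$. Call $B$ \emph{balanced} if
its imbalance is $0$ or $\pm1$, \emph{light} if it is $0$ or $1$, and
\emph{heavy} if it is $-1$. We use the same words with respect to sets other
than $X$.

\paragraph{Step 2:} at most $8\sqrt n\log n$ blocks are unbalanced.

For $e\ge1$, let $\cB_e$ be the set of blocks of imbalance $\pm e$, and $X_e$
the set of those of imbalance $-e$. Put $m_e=|\cB_e|$ and $a_e=m_e-2|X_e|$.
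Adding the imbalances gives
\begin{equation}\label{sum}
d=\sum_{e\ge1}e\,a_e.
\end{equation}

Suppose that $\cB_e$ is non-empty. The set $X$ divides each $B\in\cB_e$ into a
larger and a smaller part, the latter possibly empty. Let $L$ be the subgroup
of $H$ preserving $\cB_e$, the union of these larger parts, and the part of $X$
outside the blocks of $\cB_e$. Given $Y'\subseteq\cB_e$, let $Y$ agree with $X$
outside these blocks, and consist of the larger part in each block of $Y'$ and
the smaller part in each block of $\cB_e\setminus Y'$. The blocks of imbalance
$\pm e$ with respect to $Y$ are again those of $\cB_e$. Hence
\[H_Y=L_{Y'}\qquad\textrm{and}\qquad|Y|=k+e(|Y'|-|X_e|).\]
The choice $Y'=X_e$ gives $X$. The choice $Y'=\cB_e\setminus X_e$ gives a set
of size $k+ea_e$ with the same stabiliser, so $a_e\ge0$. Since the action of
$L$ on $\cB_e$, with the subset $X_e$, is not a reduction, either $X_e$ is
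empty and $a_e=m_e$, or $m_e\ge2$ and $a_e>8\log m_e$. In both cases
\begin{equation}\label{class}
a_e\ge1\qquad\textrm{and}\qquad m_e\le2^{a_e-1}.
\end{equation}
If $e\ge2$, then $a_e\le4\log n$ by~(\ref{sum}), and in both cases
$m_e\le\sqrt n$. At most $d$ of the sets $\cB_e$ are non-empty, so the claim
follows.

\paragraph{Step 3:} $b<n^{1/20}$.

Suppose not. Let $e_0$ be the least non-negative imbalance of a block. Choose
$e_1$ so that $e_0,e_0+2,\ldots,e_1$ all occur as imbalances, but $e_1+2$ does
not. We show that $e_1\le8\log b$.

If $e_0<8$, then (\ref{sum}) and~(\ref{class}) give
\[d\ge e_0+(e_0+2)+\cdots+e_1\ge(e_1^2-64)/4.\]
So $e_1=O(\sqrt{\log n})$, which suffices. Suppose that $e_0\ge8$. Each
non-empty $\cB_e$ contains a block of imbalance $+e$, so every block lies in
some $\cB_e$ with $e\ge8$. Put $a=\sum a_e$. By~(\ref{class}) we have
$t\le2^{a-1}$, and so
\[8\log n\ge d\ge e_1+8(a-1)\ge e_1+8\log t.\]
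Again $e_1\le8\log b$.

Take a block $B$ of imbalance $e_1$; it meets $X$, since $b$ is large. Let $L$
be the stabiliser of $B$ and $X\setminus B$. If $Y'\subseteq B$ has size
$|X\cap B|-1$ and $Y=Y'\cup(X\setminus B)$, then $B$ is the only block of
imbalance $e_1+2$ with respect to $Y$. Thus $H_Y\le L_{Y'}$, and the action of
$L$ on $B$, with $X'=X\cap B$, is a reduction. This proves the claim.

\medskip

Put $\cT=X^H$. At least half of the balanced blocks are light, because
$a_1\ge0$. So Steps~2 and~3 show that, in every block system,
\begin{equation}\label{light}
\textrm{each }Z\in\cT\textrm{ has at least }n^{9/10}\textrm{ light blocks.}
\end{equation}
We shall also use the following fact.
\begin{equation}\label{type}
\parbox{0.8\textwidth}{If $Z,Z'\in\cT$ agree outside a block $B$, then
$Z\cap B$ and $Z'\cap B$ lie in the same orbit of $H_B$.}
\end{equation}
Indeed, as $C$ runs over $\cB$, each $H$-orbit occurs equally often among the
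pairs $(C,Z\cap C)$ and among the pairs $(C,Z'\cap C)$, and the terms with
$C\ne B$ cancel.

Let $\cO$ be a smallest $G$-orbit in $\cT$, let $\theta=|\cO|/|\cT|<1/K_0$, and
put
\[v=\sum_{Z\in\cO}Z-\theta\sum_{Z\in\cT}Z.\]
We write $v(Z)$ for the coefficient of $Z$. Note that $0<\|v\|^2\le|\cO|$.
\emph{If $i<k$, then every $H$-equivariant linear map $V_k\to V_i$ kills $v$.}
For the image of $v$ is $G$-invariant, hence $H$-invariant by~(\ref{trans}),
whereas the average of $v$ over $H$ is zero.

For $B\in\cB$, define $D_B\colon V\to V$ by
$D_BZ=\sum_{u\in Z\cap B}(Z\setminus\{u\})$ if $B$ is light with respect to
$Z$, and $D_BZ=0$ otherwise.

\paragraph{Step 4:} for every block system $\cB$,
\begin{equation}\label{energy}
\sum_{B\in\cB}\|D_Bv\|^2\le n^{2/3}\|v\|^2.
\end{equation}

The map $E=\sum_BD_B$ is $H$-equivariant, so $Ev=0$. If $B\ne C$, then $D_B$
commutes with $D_C^*$, since they involve disjoint sets of points. Therefore
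$\langle D_Bv,D_Cv\rangle=\langle D_C^*v,D_B^*v\rangle$, and
\[0=\|Ev\|^2=\sum_B\|D_Bv\|^2+\|E^*v\|^2-\sum_B\|D_B^*v\|^2.\]
The matrix of $D_B^*$ has at most $b$ ones in each row and column, and zeros
elsewhere, so its norm is at most $b$. It kills $Z$ unless
$|Z\cap B|=\lfloor b/2\rfloor-1$, in which case $B$ is unbalanced. By Steps~2
and~3,
\[\sum_B\|D_Bv\|^2\le\sum_B\|D_B^*v\|^2\le8b^2\sqrt n\,(\log n)\|v\|^2
\le n^{2/3}\|v\|^2.\]

\paragraph{Step 5:} the final contradiction.

Let $M$ be a minimal normal subgroup of $H$.

Suppose first that $M$ is transitive. For $|S|<k$ we have
$\sum_{Z\supseteq S}v(Z)=0$, because the inclusion map $V_k\to V_{|S|}$ is
equivariant. We use the inclusion--exclusion argument of
Lov\'asz~\cite{lovasz}. For $T\subseteq X$,
\[\sum_{Z\cap X=T}v(Z)=\sum_{T\subseteq S\subseteq X}(-1)^{|S\setminus T|}
\sum_{Z\supseteq S}v(Z)=\pm v(X)\ne0.\]
Hence $|H|\ge|\cT|\ge2^k\ge2^{n/3}$, and $M=A_n$ by Lemma~\ref{small}(b). Now
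(\ref{trans}) and Lemma~\ref{small}(a) give $G\ge A_n$. So $G$ is transitive
on $\cT$, which is false.

Thus the orbits of $M$ form a block system $\cB$, with $t$ blocks of size $b$,
say. In each of the following cases we contradict~(\ref{energy}).

\subparagraph{Case (a):} $b\le b_0$.

Let $Z\in\cO$, let $B$ be light with respect to $Z$, and choose $u\in Z\cap B$.
The coefficient of $Z\setminus\{u\}$ in $D_Bv$ is at least $1-b\theta\ge1/2$.
Each pair $(B,Z\setminus\{u\})$ arises from at most $b$ sets $Z$.
By~(\ref{light}), the left side of~(\ref{energy}) is at least
$n^{9/10}|\cO|/(4b_0)$, which is too large.

\subparagraph{Case (b):} $b>b_0$, and $M$ does not induce $A_b$ on its orbits.

By Lemma~\ref{small}(b), $H_B$ induces on $B$ a group of order less than
$2^{b/3}\le2^{b/2}/3$. Fix $B$, and group the sets $Z\in\cT$ for which $B$ is
light according to $Z\setminus B$. By~(\ref{type}), Lemma~\ref{uncertain}
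applies to the part of $v$ supported on each group. The images of these parts
under $D_B$ are orthogonal. Summing over the groups and then over $B$, we see
that the left side of~(\ref{energy}) is at least $n^{9/10}\|v\|^2/2$.

\medskip

In the remaining cases $b>b_0$ and $M$ induces $A_b$ on each orbit. Each orbit
is moved by exactly one simple factor of $M$. So the supports of the factors
partition $\Omega$; we call them \emph{strips}. Each strip is a union of the
same number $s$ of orbits.

\subparagraph{Case (c):} $s\ge2$.

Call the orbits of $M$ \emph{columns}, and say that two points lie in the same
\emph{row} if they have the same stabiliser in $M$. All transitive actions of
$A_b$ of degree $b$ are equivalent, so each strip is a grid with $b$ rows and
$s$ columns. The rows form a block system. Step~3 then gives $sb<n$, so the
strips also form a block system.

Let $Z\in\cT$. By Step~2 and~(\ref{light}), at least $n^{9/10}/2$ strips are
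light and have all their rows and columns balanced. Let $S$ be one of them. It
has at most $\lfloor b/2\rfloor$ heavy rows and at least $s/2$ light columns.
We claim that there are a light column $B\subseteq S$ and a point
$u\in Z\cap B$ such that $Z$ is the only member of $\cT$ obtained by adding a
point of $B$ to $Z\setminus\{u\}$.

Suppose not. Then each point $u$ of $Z$ in a light column of $S$ can be moved
within its column to give another set $Z'\in\cT$. By~(\ref{type}), applied to
$S$, the rows of $S$ are balanced with respect to $Z'$. So the row of $u$ is
heavy with respect to $Z$. It follows that $s$ is odd, so that $S$ has at least
two light columns. It also follows that the $\lfloor b/2\rfloor$ points of $Z$
in any light column occupy exactly the heavy rows. Thus all the light columns
of $S$ meet $Z$ in the same set of rows. By~(\ref{type}) this holds for $Z'$
too. But $Z'$ differs from $Z$ in just one light column, so the claim is
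proved.

For $B$ and $u$ as in the claim, the coefficient of $Z\setminus\{u\}$ in $D_Bv$
is $v(Z)$, and the pair $(B,Z\setminus\{u\})$ determines $S$ and $Z$. Once more
the left side of~(\ref{energy}) is at least $n^{9/10}\|v\|^2/2$.

\subparagraph{Case (d):} $s=1$.

Here $M=\prod_{B\in\cB}\Alt(B)$. We show that $M\le G$. By~(\ref{trans}), $G$
is transitive, and $G_B$ is transitive on the subsets of $B$ of each size. So
$G_B$ induces at least $\Alt(B)$, by Lemma~\ref{small}(a).

Put $c=\lfloor b/3\rfloor$, and take a prime $p$ with $b-c<p\le b$. The sets
meeting every block in $c$ points form an $H$-orbit. They have size less than
$k$, so this is also a $G$-orbit. Its length $\binom bc^t$ is divisible by
$p^t$. The exponent of $p$ in $t!$ is less than $t/(p-1)<t/2$, and $G\cap M$
has $2$-power index in the kernel of $G$ on $\cB$. Hence the exponent of $p$ in
$|G\cap M|$ exceeds $t/2$.

In particular $G\cap M$ is a non-trivial normal subgroup of $G$, so it projects
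onto every $\Alt(B)$. By Scott's lemma~\cite{scott}, a subdirect product of
non-abelian simple groups is a direct product of full diagonal subgroups on
disjoint sets of factors. As $G$ is transitive, these sets have a common size
$\ell$, and $G\cap M\cong A_b^{t/\ell}$. Since $p>b/2$, the exponent of $p$ in
the order of this group is $t/\ell$. So $\ell=1$ and $M\le G$.

Consequently $v(Z)$ depends only on the numbers $|Z\cap B|$. If $w$ is the sum
of all $j$-subsets of a $b$-set, then $\|Dw\|^2=j(b-j+1)\|w\|^2$. Grouping the
sets as in Case~(b), we find that the left side of~(\ref{energy}) is at least
$n^{9/10}\|v\|^2$. This last contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: the upper bound]
Let $G$ be orbit closed, and take $\cR_1$ and $\cR_2$ from
Proposition~\ref{count}. We define a $G$-invariant function
$\chi\colon2^\Omega\to\{1,\ldots,K_0\}$. For $k\ge1$ with $0\le n-2k\le8\log n$,
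let $H(k)$ be the group of all permutations fixing each $G$-orbit on
$(k-1)$-sets. By Theorem~\ref{split}, we can define $\chi$ on $k$-sets so that
different $G$-orbits in the same $H(k)$-orbit receive different values. Put
$\chi=1$ on all other sets.

Let $\phi(X)$ record $\chi(X)$, whether $X\in\cR_1$, and whether $X\in\cR_2$.
Then $\phi$ is $G$-invariant and has at most $K=4K_0$ values. Suppose that $g$
preserves $\phi$. We show by induction on $k\le n/2$ that $g$ fixes each
$G$-orbit on $k$-sets. This is clear for $k=0$, and follows from
Proposition~\ref{count} if $n-2k>8\log n$. Otherwise $g\in H(k)$ by induction,
and the assertion follows from the choice of $\chi$. Taking complements, we see
that $g$ fixes every $G$-orbit on $2^\Omega$. Hence $g\in G$.
\end{proof}

\section{Groups which need three values}

It remains to prove the second assertion of Theorem~\ref{main}. Label the three
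partitions of a $4$-set into two pairs by the elements of $\mathbb{F}_3$. The
\emph{direction} of a pair is the label of the partition containing it. The
group $S_4$ induces on the directions all the maps $x\mapsto\epsilon x+c$ with
$\epsilon=\pm1$. The elements with $\epsilon=1$ form $A_4$, and a $3$-cycle has
$c\ne0$.

Let $\Omega$ consist of $t$ copies $B_1,\ldots,B_t$ of this $4$-set. An element
of $S_4\wr S_t$ has $t$ components in $S_4$, with parameters
$(\epsilon_i,c_i)$. Let $G$ be the subgroup defined by
\[\epsilon_1=\cdots=\epsilon_t=1,\qquad c_1+\cdots+c_t=0.\]
It is transitive, and has index $3$ in $A_4\wr S_t$. For $j\in\mathbb{F}_3$,
let $\cO_j$ consist of the sets which meet every block in a pair, with the $t$
directions adding up to $j$.

We first find the orbits of $G$ on $2^\Omega$. If $X$ and $Y$ have the same
multiset of intersection sizes with the blocks, then some element of
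$A_4\wr S_t$ maps $X$ to $Y$. If both lie in $\cO_j$, this element belongs to
$G$. If some $|X\cap B_i|$ is different from $2$, then $X$ is fixed by a
$3$-cycle on $B_i$, and we can multiply by a power of it to make $\sum c_i=0$.
So $\cO_0$, $\cO_1$ and $\cO_2$ are orbits of $G$, and all its other orbits are
invariant under $S_4\wr S_t$.

The elements of $S_4\wr S_t$ with all $\epsilon_i$ equal induce every
permutation of $\{\cO_0,\cO_1,\cO_2\}$. A $G$-invariant function with two
values takes the same value on two of these orbits. It is therefore preserved
by an element interchanging those two, and this element is not in $G$. Thus
$G\notin\mathrm{BGR}(2)$.

Finally, give the value $j$ to the members of $\cO_j$. If $t\ge2$, also give
the value $1$ to each pair contained in a block. Give all remaining sets the
value $0$. This function is $G$-invariant. Any symmetry of it preserves the
blocks, and satisfies $\sum(\epsilon_ix_i+c_i)=\sum x_i$ for all
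$x\in\mathbb{F}_3^t$, so it lies in $G$. Hence $G\in\mathrm{BGR}(3)$, and the
proof of Theorem~\ref{main} is complete.

\medskip

For $t=1$ we recover Kisielewicz's example. We do not know whether any group
needs four values.

\end{document}
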